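\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqt}{\mathbb F_{q^t}}
\newcommand{\fqm}{\mathbb F_{q^m}}
\newcommand{\dimq}{\dim_{\mathbb F_q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
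\newtheorem{remark}[theorem]{Remark}

\title{Minimum-Weight Subspaces of Linear Sets\\ and Minimal Codewords of Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_U$ be an $\fq$-linear set of rank $N$ spanning $\PG(k-1,q^m)$, and let $a_s$ be the least weight of a subspace spanned by $s$ independent points of $L_U$. We prove that, for all $q$, $m$ and $s$,
\[
 a_s=\max_{t\mid m}\bigl(N+st-\dimq\langle U\rangle_{\fqt}\bigr),
\]
and that a single flag attains all these minima. De Beule, Demuys, Polverino and Zullo recently obtained the case $s=1$, $q\ge m$. The formula decides when $L_U$ has a $(q+1)$-secant and, more generally, when a subspace of given dimension meets $L_U$ in a canonical subgeometry. This answers a question of Adriaensen and Santonastaso.

We also show that $s<k$ random vectors of $U$ span a subspace of dimension $s$ and weight $a_s$ with probability greater than $1/14$, and we determine all sequences $(a_1,\ldots,a_k)$ that occur. For linear rank-metric codes, we obtain the largest weight of a minimal codeword and, up to an absolute constant factor, the number of minimal codewords. Finally, the formula extends to all finite simple field extensions, but not to all finite extensions.
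\end{abstract}

\section{Introduction}

The absence of small weights in a linear set is often explained by a subfield. Let $U$ be an $N$-dimensional $\fq$-subspace spanning $\fqm^k$, and let $L_U\subseteq\PG(k-1,q^m)$ be the linear set it defines~\cite{Pol}. The weight of an $\fqm$-subspace $S$ is $\dimq(U\cap S)$. If $U$ has codimension $c$ in an $\fqt$-subspace, then every point of $L_U$ has weight at least $t-c$, every secant line has weight at least $2t-c$, and so on. Since such subspaces $U$ correspond to linear rank-metric codes~\cite{Ran,ABNR}, these inequalities also restrict the supports of codewords and subcodes.

The problem is whether subfields are the only explanation. For points, it was studied by Jena and Van de Voorde~\cite{JV}. Csajb\'ok, Marino and Pepe~\cite{CMP} proved that, for $q\ge m$, a linear set without points of weight one can be defined over a larger field. De Beule, Demuys, Polverino and Zullo~\cite[Theorem~3.7]{DDPZ} made this exact. If $q\ge m$, $k\ge2$, $N\le(k-1)m$ and the minimum point weight is $a\ge2$, they find a divisor $t$ of $m$ such that $W=\langle U\rangle_{\fqt}$ defines the same point set as $U$, has a point of $\fqt$-weight one, and satisfies
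\begin{equation}\label{eq:known}
 \dimq W=N+t-a.
\end{equation}

Less is known for lines and larger subspaces. The lower bounds on $|L_U|$ in~\cite{DV,AS} assume that some subspace meets $L_U$ in a canonical subgeometry. Adriaensen and Santonastaso asked how to guarantee a large subspace of this kind, and gave the answer when $m$ is prime and $m\le q$~\cite[Theorem~1.6]{AS}. Point weights do not settle the matter: there are planar linear sets with maximum field of linearity $\fq$ that meet no line in an $\fq$-subline~\cite[Example~1]{CMP}.

In this paper we show that subfields account for the minimum weight in every dimension and over every finite field. Call an $s$-dimensional $\fqm$-subspace an \emph{$s$-flat} if it is generated by vectors of $U$, and let $a_s$ be the least weight of an $s$-flat. Our main result (Theorem~\ref{thm:main}) is that, for each $s$, there is a divisor $t$ of $m$ with
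\begin{equation}\label{eq:new}
 \dimq\langle U\rangle_{\fqt}=N+st-a_s,
\end{equation}
and that all the minima $a_s$ are attained on one chain of flats. No assumption is made on $q$, $m$, $N$ or $k$. The case $s=1$ gives \eqref{eq:known} without the hypothesis $q\ge m$. The case $s=2$ is a theorem of Sylvester--Gallai type: $L_U$ has no $(q+1)$-secant if and only if $U$ has codimension at most $2t-3$ in an $\fqt$-subspace, for some $t\mid m$. The general case answers the question of~\cite{AS} (Corollary~\ref{cor:subgeometry}).

Formula \eqref{eq:new} is not obtained by repeatedly projecting from an arbitrary point of minimum weight, since such a point may lie on no line of minimum weight (Example~\ref{ex:greedy}). Instead, we express the predicted value of $a_s$ as an independence property of the Frobenius conjugates of the associated code. This property gives a nonzero polynomial of small degree, and each unsuitable centre of projection gives a linear factor of it.

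The same argument shows that flats of minimum weight are abundant. For $s<k$, the number of $s$-flats of weight $a_s$ and the number of all $s$-flats both lie between $\frac1{14}q^{s(N-a_s)}$ and $\frac72q^{s(N-a_s)}$ (Theorem~\ref{thm:count}). The fields in \eqref{eq:new} form a tower as $s$ increases. The possible increments $\varepsilon_s=a_s-a_{s-1}$ are exactly the solutions of
\[
 1\le\varepsilon_s\le\gcd(m,\varepsilon_{s+1},\ldots,\varepsilon_k),\qquad s=1,\ldots,k
\]
(Theorem~\ref{thm:sequences}). For a nondegenerate $[n,k]_{q^m/q}$ code $\cC$, the case $s=k-1$ says that the largest weight of a minimal codeword is
\[
 \min_{t\mid m}\ t\bigl(\dim_{\fqt}\Tr_{q^m/q^t}(\cC)-k+1\bigr).
\]

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} proves the main theorem. In Section~\ref{sec:count} we count flats, and in Section~\ref{sec:sequences} we classify the sequences of minimum weights. Section~\ref{sec:codes} gives the consequences for codes. Section~\ref{sec:fields} treats infinite base fields.

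\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:fields}, $q$ is an arbitrary prime power, $V$ is an $\fqm$-vector space of dimension $k\ge1$, and $U$ is an $\fq$-subspace of $V$ with $\dimq U=N$ and $\langle U\rangle_{\fqm}=V$. Points are one-dimensional $\fqm$-subspaces. For $j\ge0$ we write $[j]_q=(q^j-1)/(q-1)$.

\subsection{Linear sets}

The \textbf{weight} of an $\fqm$-subspace $S\le V$ is $w_U(S)=\dimq(U\cap S)$. The \textbf{linear set} $L_U$, of \textbf{rank} $N$, consists of the points of positive weight. Counting the nonzero vectors of $U$ gives
\begin{equation}\label{eq:counting}
 \sum_{P\in L_U}[w_U(P)]_q=[N]_q.
\end{equation}

\begin{definition}
Let $0\le s\le k$. An \textbf{$s$-flat} of $U$ is an $s$-dimensional $\fqm$-subspace of $V$ generated by vectors of $U$. We denote by $a_s=a_s(U)$ the least weight of an $s$-flat.
\end{definition}

Thus $a_0=0$, $a_1$ is the minimum point weight, and $a_k=N$. An $s$-flat has weight at least $s$. When equality holds, we say that it meets $L_U$ in a \textbf{canonical subgeometry}.

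\begin{definition}
For $t\mid m$ put $U_t=\langle U\rangle_{\fqt}$ and $r_t=\dim_{\fqt}U_t$. For $0\le s\le k$ put
\[
 \mu_s=\mu_s(U)=\min_{t\mid m}\ t(r_t-s).
\]
A divisor $t$ attaining this minimum is called \textbf{$s$-optimal}.
\end{definition}

Since $r_1=N$, $tr_t\ge N$ and $r_t\ge r_m=k$, we have
\begin{equation}\label{eq:monotone}
 N=\mu_0>\mu_1>\cdots>\mu_k=0
 \qquad\text{and}\qquad \mu_s\le N-s.
\end{equation}
Our aim is to prove that $N-a_s=\mu_s$. One inequality is elementary. For an $\fq$-subspace $X$ of $\fqm$, let $XU$ be the $\fq$-span of the products $xu$ with $x\in X$ and $u\in U$.

\begin{lemma}\label{lem:easy}
Let $S$ be an $s$-flat and let $X$ be an $\fq$-subspace of $\fqm$ containing $1$. Then
\[
 N-w_U(S)\le\dimq XU-s\dimq X,
\]
with equality if and only if $U+S=XU+S$ and $\dimq(XU\cap S)=s\dimq X$. In particular, $N-a_s\le\mu_s$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_s\in U$ be a basis of $S$. Then $XU\cap S$ contains $Xu_1\oplus\cdots\oplus Xu_s$, so
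\[
 N-w_U(S)=\dimq\frac{U+S}{S}\le\dimq\frac{XU+S}{S}\le\dimq XU-s\dimq X.
\]
The two stated conditions are the conditions for equality in these two inequalities. For the last assertion take $X=\fqt$.
\end{proof}

For $k\ge2$ and $P\in L_U$, the \textbf{projection} of $U$ from $P$ is $U^P=(U+P)/P\le V/P$. Its $(s-1)$-flats are the spaces $S/P$, where $S$ is an $s$-flat of $U$ containing $P$. For these,
\begin{equation}\label{eq:projection}
 \dimq U^P-w_{U^P}(S/P)=\dimq\frac{U+S}{S}=N-w_U(S).
\end{equation}

\subsection{Rank-metric codes and their conjugates}\label{subsec:conjugates}

An $[n,k]_{q^m/q}$ \textbf{code} is a $k$-dimensional subspace $\cC$ of $\fqm^n$. The \textbf{weight} of a codeword is the $\fq$-dimension of the span of its entries. The code is \textbf{nondegenerate} if the columns of a generator matrix are $\fq$-independent. Their $\fq$-span $U\le V=\fqm^k$ is then an \textbf{associated system}, of rank $N=n$. Evaluation at the columns identifies $\cC$ with the space of restrictions to $U$ of the $\fqm$-linear forms on $V$; see~\cite{Ran,ABNR}.

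We need this code with scalars extended to an algebraic closure $\Omega$ of $\fqm$. Put
\[
 \cH=\Hom_{\fq}(U,\Omega),\qquad
 C=\{\varphi|_U:\varphi\in\Hom_{\fqm}(V,\Omega)\}\le\cH.
\]
These are $\Omega$-spaces of dimensions $N$ and $k$. Dimensions and linear independence in $\cH$ always refer to $\Omega$. Define a semilinear bijection $\sigma$ of $\cH$ by $(\sigma f)(u)=f(u)^q$, and put
\[
 C_i=\sigma^iC\quad(i\in\Z),\qquad C_I=\sum_{i\in I}C_i\quad(I\subseteq\Z).
\]
Then $C_{i+m}=C_i$, and $\dim C_I$ does not change when $I$ is translated.

\begin{lemma}\label{lem:conjugates}
If $t\mid m$, then $\dim C_{t\Z}=r_t$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_k$ be coordinates on $V$. The maps $x_j^{q^{ti}}$, with $1\le j\le k$ and $0\le i<m/t$, form a basis of $\Hom_{\fqt}(V,\Omega)$. Hence $C_{t\Z}$ is the image of this space under restriction to $U$. Restriction from $V$ to $U_t$ maps it onto $\Hom_{\fqt}(U_t,\Omega)$, which has dimension $r_t$, and further restriction to $U$ is injective.
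\end{proof}

The same construction for a projection $U^P\cong U/(U\cap P)$ gives the spaces
\[
 \cH^P=\{f\in\cH:f(U\cap P)=0\},\qquad C^P=C\cap\cH^P.
\]
The space $\cH^P$ is $\sigma$-invariant and has dimension $N-w_U(P)$. If $u_P$ is any nonzero vector of $U\cap P$, then $C^P=\{c\in C:c(u_P)=0\}$.

\section{Fields of linearity and flats of minimum weight}\label{sec:main}

We first recall the linear case of Rado's theorem, the only external result needed in this section.

\begin{theorem}[{\cite{Rado}}]\label{thm:rado}
Let $E_1,\ldots,E_n$ be subspaces of a finite-dimensional vector space. There are linearly independent vectors $e_i\in E_i$, $1\le i\le n$, if and only if $\dim\sum_{i\in I}E_i\ge|I|$ for every $I\subseteq\{1,\ldots,n\}$.
\end{theorem}

\subsection{Independent conjugates}

The next lemma describes $\mu_s$ without reference to subfields.

\begin{lemma}\label{lem:independent}
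Let $0\le s<k$ and let $\mu$ be a positive integer. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu\le\mu_s$;
\item $\dim C_I\ge|I|+s$ for every nonempty $I\subseteq\{0,\ldots,\mu-1\}$;
\item there are $b_0,\ldots,b_s\in C$ such that $b_0,\ldots,b_s,\sigma b_0,\ldots,\sigma^{\mu-1}b_0$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(c)$\Rightarrow$(b). Translate $I$ so that its least element is $0$. Then $C_I$ contains $b_0,\ldots,b_s$ and the vectors $\sigma^ib_0$ with $i\in I\setminus\{0\}$.

(b)$\Rightarrow$(c). Apply Theorem~\ref{thm:rado} to $C_0,\ldots,C_{\mu-1}$ together with $s$ further copies of $C_0$. We obtain $b_1,\ldots,b_s,c_0,\ldots,c_{\mu-1}\in C$ with
\begin{equation}\label{eq:wedge}
 b_1\wedge\cdots\wedge b_s\wedge c_0\wedge\sigma c_1\wedge\cdots\wedge\sigma^{\mu-1}c_{\mu-1}\ne0.
\end{equation}
Let $e_1,\ldots,e_k$ be a basis of $C$. If every $c_i$ is replaced by $b_0=\sum_jy_je_j$, this product becomes
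\[
 \sum_{j_0,\ldots,j_{\mu-1}}y_{j_0}y_{j_1}^q\cdots y_{j_{\mu-1}}^{q^{\mu-1}}\;
 b_1\wedge\cdots\wedge b_s\wedge e_{j_0}\wedge\sigma e_{j_1}\wedge\cdots\wedge\sigma^{\mu-1}e_{j_{\mu-1}}.
\]
The monomials are distinct, by uniqueness of expansions in base $q$, and \eqref{eq:wedge} shows that some coefficient is nonzero. Since $\Omega$ is infinite, the sum is nonzero for some $y\in\Omega^k$.

(b)$\Rightarrow$(a). For $t\mid m$ take $I=t\Z\cap\{0,\ldots,\mu-1\}$. Lemma~\ref{lem:conjugates} gives $r_t\ge\dim C_I\ge\mu/t+s$.

(a)$\Rightarrow$(b). Condition (b) holds for $\mu=1$ and fails for $\mu>N$. Let $\nu$ be the largest value for which it holds. It suffices to prove that $\mu_s\le\nu$.

There is a nonempty $I\subseteq\{0,\ldots,\nu\}$ with $\dim C_I\le|I|+s-1$. The inequality in (b) holds for all nonempty subsets of any $\nu$ consecutive integers. Therefore $I$ contains both $0$ and $\nu$, and
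\begin{equation}\label{eq:circuit}
 C_{I\setminus\{0\}}=C_I=C_{I\setminus\{\nu\}},\qquad \dim C_I=|I|+s-1.
\end{equation}
Call a nonempty set $J\subseteq\{0,\ldots,\nu-1\}$ \emph{tight} if $\dim C_J=|J|+s$. If two tight sets $J,J'$ meet, then
\[
 \dim C_{J\cup J'}\le\dim C_J+\dim C_{J'}-\dim C_{J\cap J'}\le|J\cup J'|+s,
\]
so their union is tight. Hence the maximal tight sets are pairwise disjoint. Let $H$ be the one containing the tight set $I\setminus\{\nu\}$, and put $H'=(H\setminus\{0\})\cup\{\nu\}$. By \eqref{eq:circuit}, both $C_H$ and $C_{H'}$ contain $C_0+C_\nu$. Thus
\begin{equation}\label{eq:slide}
 C_{H'}=C_H.
\end{equation}

Let $\tau$ be the permutation $i\mapsto i-1\pmod\nu$ of $\{0,\ldots,\nu-1\}$. The set $\tau(H)=H'-1$ is tight by \eqref{eq:slide}. Any other maximal tight set $J$ avoids $0$, so $\tau(J)=J-1$ is tight too. It follows that every power of $\tau$ maps $H$ into a maximal tight set. For $h\in H$ we have $0\in\tau^h(H)$, and hence $\tau^h(H)\subseteq H$. So $H$ is a subgroup of $\Z/\nu\Z$, say $H=\{0,d,\ldots,\nu-d\}$ with $d\mid\nu$.

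Now $H'=H+d$, so \eqref{eq:slide} says that $\sigma^dC_H=C_H$. Consequently $C_H=C_{d\Z}=C_{t\Z}$, where $t=\gcd(d,m)$. By Lemma~\ref{lem:conjugates}, $r_t=\nu/d+s$, and therefore $\mu_s\le t\nu/d\le\nu$.
\end{proof}

\subsection{Exceptional points}

We want to project from a point without decreasing the invariant $\mu_s$.

\begin{definition}
Let $1\le s<k$. A point $P\in L_U$ is \textbf{$s$-exceptional} if $\mu_{s-1}(U^P)<\mu_s(U)$. The set of these points is denoted by $\cE_s$.
\end{definition}

The following estimate is the main step of the proof.

\begin{proposition}\label{prop:exceptional}
Let $1\le s<k$ and put $\delta=N-s-\mu_s\ge0$. Every point of weight at least $\delta+2$ is $s$-exceptional, and
\[
 \sum_{P\in\cE_s}[j_P]_q\le[\mu_s-1]_q,
 \qquad\text{where}\quad j_P=\max\{1,\,w_U(P)-\delta-1\}.
\]
In particular, $|\cE_s|\le[\mu_s-1]_q$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_s$. By \eqref{eq:monotone},
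\[
 \mu_{s-1}(U^P)\le N-w_U(P)-(s-1)=\mu+\delta+1-w_U(P),
\]
which proves the first assertion.

\emph{Step 1: a polynomial of degree $[\mu-1]_q$.}
Fix a nonzero $u_P\in U\cap P$ for each $P\in L_U$. The tuples $(b_0,\ldots,b_s)$ satisfying Lemma~\ref{lem:independent}(c) form a nonempty Zariski-open subset of $C^{s+1}$. For distinct points $P,P'$, the evaluations at $u_P$ and $u_{P'}$ are independent linear forms on $C$. Since $s\ge1$, their restrictions to $\langle b_0,\ldots,b_s\rangle$ are independent for a nonempty open set of tuples. Choose a tuple in the intersection of these finitely many open sets, and put $B=\langle b_0,\ldots,b_s\rangle_\Omega$. The linear forms
\[
 \ell_P:B\longrightarrow\Omega,\qquad c\longmapsto c(u_P)\qquad(P\in L_U)
\]
are then nonzero and pairwise nonproportional. Define $\Phi:B\to\bigwedge^{s+\mu}\cH$ by
\[
 \Phi(c)=\sigma^{-1}b_0\wedge\cdots\wedge\sigma^{-1}b_s\wedge c\wedge\sigma c\wedge\cdots\wedge\sigma^{\mu-2}c,
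\]
where no factor involves $c$ if $\mu=1$. The coordinates of $\Phi$ are homogeneous polynomials on $B$ of degree $[\mu-1]_q$. Applying $\sigma^{-1}$ to the vectors in Lemma~\ref{lem:independent}(c) shows that $\Phi(b_0)\ne0$.

Fix $P\in\cE_s$ and a basis $e_0,\ldots,e_s$ of $B$ with $\ell_P(e_0)=1$ and $e_1,\ldots,e_s\in\ker\ell_P\subseteq C^P$. Replacing the $b_i$ by the $e_i$ in the definition of $\Phi$ multiplies it by a nonzero constant.

\emph{Step 2: $\ell_P$ divides $\Phi$.}
Otherwise $\Phi(c)\ne0$ for some $c\in\ker\ell_P$. Then
\[
 e_1,\ldots,e_s,\sigma c,\ldots,\sigma^{\mu-1}c
\]
are independent, and $e_1,\ldots,e_s,c\in C^P$. Hence $\dim\sum_{i\in I}\sigma^iC^P\ge|I|+s-1$ whenever $0\in I\subseteq\{0,\ldots,\mu-1\}$. By translation, the same holds for every nonempty subset of $\{0,\ldots,\mu-1\}$. Lemma~\ref{lem:independent}, applied to $U^P$ and $s-1$, gives $\mu_{s-1}(U^P)\ge\mu$. This contradicts $P\in\cE_s$.

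\emph{Step 3: $\ell_P^{[j_P]_q}$ divides $\Phi$.}
By Step 2 we may assume that $j_P=w_U(P)-\delta-1$. Write $c=ye_0+c'$ with $y=\ell_P(c)$ and $c'\in\ker\ell_P$, so that
\[
 \sigma^ic=y^{q^i}\sigma^ie_0+\sigma^ic'.
\]
Expand $\Phi(c)$, and consider a term in which the first summand is chosen for exactly $j$ indices $i$. The factors $\sigma^{-1}e_1,\ldots,\sigma^{-1}e_s$ and the $\mu-1-j$ factors $\sigma^ic'$ all lie in $\cH^P$. Thus the term vanishes unless
\[
 s+\mu-1-j\le N-w_U(P),
\]
that is, unless $j\ge j_P$. In that case the exponent of $y$ is a sum of at least $j_P$ distinct powers of $q$, so it is at least $[j_P]_q$.

Since the forms $\ell_P$ are pairwise coprime, each coordinate of $\Phi$ is divisible by $\prod_{P\in\cE_s}\ell_P^{[j_P]_q}$. Comparing degrees for a nonzero coordinate completes the proof.
\end{proof}

We compare this estimate with the size of $L_U$.

\begin{lemma}\label{lem:size}
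Let $k\ge2$ and let $t$ be $1$-optimal. Then $L_U=L_{U_t}$ and $|L_U|\ge q^{\mu_1}+1$.
\end{lemma}

\begin{proof}
Put $W=U_t$, $Q=q^t$ and $r=r_t$. By \eqref{eq:monotone}, $\dimq(W/U)=\mu_1+t-N<t$. A point of $L_W$ meets $W$ in $\fq$-dimension at least $t$, and so meets $U$ nontrivially. Hence $L_U=L_W$.

Now regard $W$ as a subspace of rank $r$ over the base field $\F_Q$. Its invariant $\mu_1$ over this field is
\[
 \min_{t\mid t'\mid m}\frac{t'}{t}(r_{t'}-1)=r-1,
\]
because $t$ is $1$-optimal. So Proposition~\ref{prop:exceptional} applies over $\F_Q$ with $s=1$ and $\delta=0$. Writing $v_P=\dim_{\F_Q}(W\cap P)$, it gives $\sum_{P\in L_W}[v_P-1]_Q\le[r-2]_Q$. Since $[v]_Q=1+Q[v-1]_Q$, identity \eqref{eq:counting} yields
\[
 |L_W|\ge[r]_Q-Q[r-2]_Q=Q^{r-1}+1=q^{\mu_1}+1.\qedhere
\]
\end{proof}

\subsection{The dimension formula}

We can now determine the minimum weights in all dimensions at once.

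\begin{theorem}\label{thm:main}
Let $q$ be any prime power, and let $U$ be an $N$-dimensional $\fq$-subspace spanning the $k$-dimensional $\fqm$-space $V$. Then, for every $0\le s\le k$,
\[
 a_s=N-\mu_s=\max_{t\mid m}\bigl(N+st-\dimq\langle U\rangle_{\fqt}\bigr).
\]
Moreover, there is a chain $S_0\subset S_1\subset\cdots\subset S_k$ in which $S_s$ is an $s$-flat of weight $a_s$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy}, it suffices to find a chain of flats with $N-w_U(S_s)\ge\mu_s$ for every $s$. This inequality is automatic for $s=0$ and $s=k$, which settles the case $k=1$. We proceed by induction on $k$.

Let $k\ge2$. The integers $\mu_1,\ldots,\mu_{k-1}$ are distinct and lie between $1$ and $\mu_1$. Proposition~\ref{prop:exceptional} and Lemma~\ref{lem:size} therefore give
\[
 \sum_{s=1}^{k-1}|\cE_s|\le\sum_{j=0}^{\mu_1-1}[j]_q<\sum_{j=0}^{\mu_1-1}q^j<q^{\mu_1}<|L_U|.
\]
So some point $P\in L_U$ belongs to none of the sets $\cE_s$. Apply the induction hypothesis to $U^P$, and write the resulting chain as $S_1/P\subset\cdots\subset S_k/P$, where $S_1=P$. Each $S_s$ is an $s$-flat of $U$, and \eqref{eq:projection} gives
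\[
 N-w_U(S_s)=\mu_{s-1}(U^P)\ge\mu_s(U)\qquad(1\le s<k).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:origin}
Several ideas in the proof have earlier sources. Lov\'asz~\cite{Lov} and Raz and Wigderson~\cite{RW} compute the dimension spanned by a family of subspaces, after intersection with a subspace in general position, as a minimum over partitions of the family. The number $\mu_s$ is this expression for $C_0,\ldots,C_{m-1}$ and the partitions into cosets. Here, however, the intersecting subspace must be defined over $\fq$, where general position is not available. The passage from tight sets to a subgroup follows the idea of Hamidoune's isoperimetric method~\cite{Ham}.

Counting the zeros of a determinant with Frobenius-twisted rows is in the spirit of St\"ohr and Voloch~\cite{SV}. For small minimal planar blocking sets, Sziklai~\cite{Szi} uses related polynomial arguments to show that few points lie on no short secant. When a point of weight one is given, the bound in Lemma~\ref{lem:size} is due to De Beule and Van de Voorde~\cite{DV} for $k=2$, and is contained in~\cite{AS} for all $k$.
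\end{remark}

We now state the result in the form of \eqref{eq:known}.

\begin{corollary}\label{cor:field}
Let $1\le s<k$, let $t$ be $s$-optimal and put $W=\langle U\rangle_{\fqt}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has
\[
 \dimq W=N+st-a_s,\qquad t\mid N-a_s,\qquad \frac{a_s}{s}\le t\le\frac{N-a_s}{k-s}.
\]
\item An $s$-flat $S$ of $U$ has weight $a_s$ if and only if $U+S=W+S$ and $\dim_{\fqt}(W\cap S)=s$.
\item If $s=1$, then $L_U=L_W$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from $N-a_s=t(r_t-s)$, together with $U\subseteq W$ and $r_t\ge k$. Part (ii) is the case of equality in Lemma~\ref{lem:easy}, and (iii) is part of Lemma~\ref{lem:size}.
\end{proof}

For $s=1$ this contains \cite[Theorem~3.7]{DDPZ} without the hypothesis $q\ge m$. That hypothesis can therefore also be dropped from \cite[Theorems~3.9, 4.1 and~5.6]{DDPZ}, whose proofs use it only through that theorem.

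\begin{corollary}\label{cor:subgeometry}
Let $1\le s\le k$. Some $s$-flat meets $L_U$ in a canonical subgeometry if and only if
\[
 \dimq\langle U\rangle_{\fqt}\ge N+s(t-1)\qquad\text{for every }t\mid m.
\]
In particular, for $k\ge2$, the set $L_U$ has no $(q+1)$-secant line if and only if $U$ has $\fq$-codimension at most $2t-3$ in an $\fqt$-subspace of $V$, for some divisor $t>1$ of $m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the displayed condition is equivalent to $a_s=s$. It remains to identify the $(q+1)$-secants with the $2$-flats of weight two. Such a flat contains exactly $q+1$ points of $L_U$. Conversely, a $(q+1)$-secant $S$ is a $2$-flat, and Lemma~\ref{lem:size}, applied to $U\cap S$ in $S$, gives $\mu_1(U\cap S)=1$. Only the divisor $t=1$ can give this value, so $\dimq(U\cap S)=2$.
\end{proof}

For instance, if $1<t\mid m$, then $U=\fq\times\fqt\times\fqt$ has points of weight one but no $(q+1)$-secant. The next example shows that the choice of the centre in the proof of Theorem~\ref{thm:main} matters.

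\begin{example}\label{ex:greedy}
Let $m=4$, $\xi\in\F_{q^4}\setminus\F_{q^2}$ and
\[
 U=\{(x,y,\xi x^q+z):x,y\in\F_{q^2},\ z\in\fq\}.
\]
The point $P=\langle(0,0,1)\rangle$ has weight one and $U^P\cong\F_{q^2}^2$. Hence every $2$-flat through $P$ has weight three. However, $x(1,0,\xi)+y(0,1,1)\in U$ if and only if $x,y\in\fq$, so $a_2=2$.
\end{example}

\section{The number of flats of minimum weight}\label{sec:count}

The multiplicities in Proposition~\ref{prop:exceptional} give a quantitative version of the main theorem. Put
\[
 \gamma_s(q)=\Bigl(1-\frac1q-\frac1{q^2}\Bigr)\prod_{j=1}^{s-1}\Bigl(1-\frac1{q^j(q-1)}\Bigr),
 \qquad
 \Gamma_s(q)=\prod_{j=1}^s(1-q^{-j})^{-1}.
\]
Since $\prod_{j\ge1}(1-2^{-j})=0.2887\ldots>2/7$, we have $\gamma_s(q)>1/14$ and $\Gamma_s(q)<7/2$. Both quantities tend to $1$ as $q\to\infty$, uniformly in $s$.

\begin{theorem}\label{thm:count}
Let $1\le s<k$, and let $p_s(U)$ be the proportion of tuples in $U^s$ that generate an $s$-flat of weight $a_s$. Then $p_s(U)\ge\gamma_s(q)$. If $M_s$ is the number of $s$-flats of weight $a_s$ and $T_s$ is the number of all $s$-flats, then
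\[
 \gamma_s(q)\,q^{s(N-a_s)}\le M_s\le T_s\le\Gamma_s(q)\,q^{s(N-a_s)}.
\]
\end{theorem}

\begin{proof}
We prove the first assertion by induction on $s$. Since $\mu_0(U^P)=N-w_U(P)$, the points of $L_U\setminus\cE_1$ are those of weight $a_1$. By Proposition~\ref{prop:exceptional} and Lemma~\ref{lem:size},
\[
 M_1\ge q^{\mu_1}+1-[\mu_1-1]_q>q^{\mu_1}\Bigl(1-\frac1{q(q-1)}\Bigr).
\]
Each of these points contains $q^{a_1}-1\ge q^{a_1}(1-1/q)$ nonzero vectors of $U$. As $\mu_1+a_1=N$, we get $p_1(U)\ge\gamma_1(q)$.

Let $s\ge2$ and use the notation of Proposition~\ref{prop:exceptional}. For $j\ge1$,
\[
 (q^{\delta+2}-1)[j]_q=q^{\delta+1+j}-1+(q^{\delta+2}-q)[j-1]_q\ge q^{\delta+1+j}-1.
\]
Since $w_U(P)\le\delta+1+j_P$, the number of vectors of $U$ that are zero or generate an $s$-exceptional point is
\[
 1+\sum_{P\in\cE_s}(q^{w_U(P)}-1)
 \le1+(q^{\delta+2}-1)[\mu_s-1]_q
 <\frac{q^{\delta+\mu_s+1}}{q-1}=\frac{q^N}{q^{s-1}(q-1)}.
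\]
Let $u_1$ be any other vector of $U$, and put $P=\langle u_1\rangle_{\fqm}$. If $u_2,\ldots,u_s$ are chosen independently and uniformly in $U$, their images are independent and uniform in $U^P$. With probability at least $\gamma_{s-1}(q)$, these images generate an $(s-1)$-flat $S/P$ of minimum weight. In that case $N-w_U(S)=\mu_{s-1}(U^P)\ge\mu_s$, so $w_U(S)=a_s$. Hence $p_s(U)\ge\gamma_s(q)$.

A flat of weight $a_s$ is generated by at most $q^{sa_s}$ tuples, which gives the lower bound on $M_s$. For the upper bound, let $S$ be an $s$-flat of weight $w$. Since $U\cap S$ generates $S$, an $i$-dimensional subspace of $S$ has weight at most $w-(s-i)$. So $S$ is generated by at least
\[
 \prod_{i=0}^{s-1}(q^w-q^{w-s+i})\ge q^{sa_s}/\Gamma_s(q)
\]
of the $q^{sN}$ tuples in $U^s$.
\end{proof}

Thus the weights of only a small part of $L_U$ can force a larger field. For instance, if more than $q^{N-1}+q^{N-2}$ vectors of $U$ lie on points of weight at least $a$, then $a_1\ge a$, and Corollary~\ref{cor:field} with $s=1$ gives $t\ge a$.

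The following examples show that $\gamma_1(q)$ is the best possible lower bound for $p_1$, and that $\gamma_s(q)$ is best possible up to $O(q^{-3})$ for $s\ge2$. We do not determine the exact infimum of $p_s$ for $s\ge2$.

\begin{example}
Let $m\ge2$ and $U=\{(x,x^q+z):x\in\fqm,\ z\in\fq\}$. The rank is $m+1$, so all points of $\PG(1,q^m)$ have positive weight. The hyperplane $z=0$ of $U$ meets each point in dimension at most one, so all weights are one or two. By \eqref{eq:counting}, there are $[m-1]_q$ points of weight two. Hence $p_1(U)=\gamma_1(q)+q^{-m}$.
\end{example}

\begin{example}
Let $s\ge2$, $m\ge s+2$, $\fqm=\fq(\alpha)$ and $U=\langle1,\alpha\rangle_{\fq}^{\,s+1}$, a subspace of the type studied in~\cite{JVmin}. Consider a hyperplane $\sum_ix_iv_i=0$, and let $X$ be the $\fq$-span of its coefficients $x_0,\ldots,x_s$. Its weight is $2s+2-\dimq(X+\alpha X)$. For $x_i=\alpha^i$ it has weight $s$ and is generated by the vectors $\alpha e_i-e_{i+1}\in U$, where the $e_i$ are the standard basis vectors. Thus $a_s=s$.

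Suppose that the hyperplane is a flat of weight $s$. It contains no point of weight two, so $\dimq X=s+1$, and $\dimq(X+\alpha X)=s+2$. We argue as in~\cite{BSZ}. The space $X\cap\alpha^{-1}X$ is a hyperplane of $X$, so each of the successive conditions $\alpha\lambda\in X,\ldots,\alpha^s\lambda\in X$ on $\lambda\in X$ lowers the dimension by at most one. Hence $X=\lambda\langle1,\alpha,\ldots,\alpha^s\rangle_{\fq}$ for some $\lambda\ne0$. It follows that $M_s\le|\GL(s+1,q)|/(q-1)$, and
\[
 p_s(U)=\frac{M_s\,|\GL(s,q)|}{q^{2s(s+1)}}\le\prod_{j=1}^s(1-q^{-j})(1-q^{-j-1}).
\]
This product and $\gamma_s(q)$ are both $1-q^{-1}-2q^{-2}+O(q^{-3})$.
\end{example}

\section{Sequences of minimum weights}\label{sec:sequences}

We first show that the fields belonging to different dimensions are nested.

\begin{proposition}\label{prop:tower}
Let $0\le s<s'\le k$. If $t$ is $s$-optimal and $t'$ is $s'$-optimal, then $t\mid t'$.
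\end{proposition}

\begin{proof}
Put $d=\gcd(t,t')$ and $X=\fqt+\F_{q^{t'}}$. Then $XU=U_t+U_{t'}$ and $\dimq X=t+t'-d$. Theorem~\ref{thm:main} and Lemma~\ref{lem:easy} give
\[
 \mu_{s'}\le\dimq(U_t+U_{t'})-s'(t+t'-d).
\]
Since $U_d\subseteq U_t\cap U_{t'}$, we also have $\mu_s\le\dimq(U_t\cap U_{t'})-sd$. Adding these inequalities gives
\[
 \mu_s+\mu_{s'}\le\mu_s+\mu_{s'}-(s'-s)(t-d),
\]
so $d=t$.
\end{proof}

This leads to a complete description of the minimum weights, which does not depend on $q$.

\begin{theorem}\label{thm:sequences}
Let $\varepsilon_1,\ldots,\varepsilon_k$ be integers. There is an $\fq$-subspace $U$ spanning $\fqm^k$ with $a_s(U)=\varepsilon_1+\cdots+\varepsilon_s$ for every $s$ if and only if
\begin{equation}\label{eq:admissible}
 1\le\varepsilon_s\le\gcd(m,\varepsilon_{s+1},\ldots,\varepsilon_k)\qquad(1\le s\le k).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $U$ exists, and let $t$ be $s$-optimal. Then $\varepsilon_s=\mu_{s-1}-\mu_s$ is positive, and it is at most $t$ because $\mu_{s-1}\le t(r_t-s+1)$. By Proposition~\ref{prop:tower}, $t$ divides each of $\mu_s,\ldots,\mu_k$. Hence it divides $\varepsilon_{s+1},\ldots,\varepsilon_k$ as well as $m$, and \eqref{eq:admissible} follows.

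Conversely, assume \eqref{eq:admissible}. For $0\le s\le k$ put $t_s=\gcd(m,\varepsilon_{s+1},\ldots,\varepsilon_k)$ and $E_s=\F_{q^{t_s}}$, so that $E_0\subseteq\cdots\subseteq E_k=\fqm$. Since $t_{s-1}\mid\varepsilon_s$ and $\varepsilon_s\le t_s$, there is an $E_{s-1}$-subspace $X_s$ of $E_s$ with $\dimq X_s=\varepsilon_s$. Let
\begin{equation}\label{eq:product}
 U=X_1\times\cdots\times X_k.
\end{equation}
The span of the first $s$ standard basis vectors is a flat of weight $\varepsilon_1+\cdots+\varepsilon_s$. On the other hand,
\[
 U_{t_s}=E_s^{\,s}\times X_{s+1}\times\cdots\times X_k,
\]
so $N-a_s\le\varepsilon_{s+1}+\cdots+\varepsilon_k$ by Lemma~\ref{lem:easy}. Thus $a_s=\varepsilon_1+\cdots+\varepsilon_s$.
\end{proof}

Products similar to \eqref{eq:product} are used in~\cite{AS} to construct small linear sets. By \cite[Theorem~1.4]{AS}, an $\F_Q$-linear set of rank $r\ge2$ with a point $P$ of weight one has at least $Q^{r-1}+I$ points, where $I$ is the number of lines joining $P$ to another point of the set. Applying this along our chain gives a bound that is sharp for each sequence of minimum weights.

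\begin{corollary}
One has $|L_U|\ge\sum_{s=1}^kq^{N-a_s}$, with equality for the subspaces \eqref{eq:product}.
\end{corollary}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$, let $P=S_1$ in the chain of Theorem~\ref{thm:main}, and let $t$ be $1$-optimal. By Corollary~\ref{cor:field}, $L_U=L_{U_t}$ and $P$ has $\fqt$-weight one in $U_t$. The quoted bound gives $|L_U|\ge q^{N-a_1}+|L_{U^P}|$. The subspace $U^P$ has rank $N-a_1$, and the chain shows that $a_{s-1}(U^P)=a_s-a_1$. The inequality follows by induction.

For \eqref{eq:product}, the points whose first nonzero coordinate is in position $s$ are those generated by the vectors $(0,\ldots,0,1,x_{s+1},\ldots,x_k)$ with $x_i\in X_i$. There are $q^{N-a_s}$ of them.
\end{proof}

\section{Minimal codewords and field expansion}\label{sec:codes}

Let $\cC$ be a nondegenerate $[n,k]_{q^m/q}$ code. The \textbf{support} of a subcode $\cD$ is the orthogonal complement in $\fq^n$ of
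\[
 \{z\in\fq^n:c\cdot z=0\text{ for all }c\in\cD\},
\]
and the \textbf{weight} of $\cD$ is the dimension of its support. The support of a codeword is that of the subcode it generates. We call $\cD$ \textbf{minimal} if it contains every codeword whose support lies in that of $\cD$. The generators of the one-dimensional minimal subcodes are the minimal codewords of~\cite{ABNR}.

For $t\mid m$, the \textbf{trace code} $\Tr_{q^m/q^t}(\cC)\le\fqt^n$ is obtained by applying the trace to every entry. The \textbf{$\fq$-expansion} of an $[r,k]_{q^m/q^t}$ code is obtained by replacing each entry by its $t$ products with a fixed $\fq$-basis of $\fqt$. Codes that differ by an element of $\GL(n,q)$ are called equivalent.

\begin{theorem}\label{thm:codes}
Let $1\le j<k$, and let $D_j$ be the largest weight of a $j$-dimensional minimal subcode of $\cC$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has
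\[
 D_j=\min_{t\mid m}\ t\bigl(\dim_{\fqt}\Tr_{q^m/q^t}(\cC)-k+j\bigr).
\]
\item The code has fewer than $\frac72q^{(k-j)D_j}$ minimal subcodes of dimension $j$, and more than $\frac1{14}q^{(k-j)D_j}$ of them have weight $D_j$.
\item If $t$ attains the minimum in \textup{(i)}, then, up to equivalence, $\cC$ is obtained by deleting $D_j+(k-j)t-n$ coordinates from a code equivalent to the $\fq$-expansion of a $[D_j/t+k-j,\,k]_{q^m/q^t}$ code. If $D_j<n-k+j$, then $t>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be an associated system. Identify $\fq^n$ with $U$, and $\cC$ with the space of linear forms on $V$, as in Section~\ref{subsec:conjugates}. A $j$-dimensional subcode $\cD$ is the annihilator of a unique subspace $S\le V$ of dimension $s=k-j$. Its support is the orthogonal complement of $U\cap S$, so its weight is $n-w_U(S)$. The codewords with support inside that of $\cD$ are the forms vanishing on $U\cap S$. Thus $\cD$ is minimal if and only if $S$ is a flat, and $D_j=n-a_s$.

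The trace code consists of the restrictions to $U$ of all $\fqt$-linear maps $V\to\fqt$, so it has dimension $r_t$. Parts (i) and (ii) now follow from Theorems~\ref{thm:main} and~\ref{thm:count}.

For (iii), the space $U_t$ has $\fqt$-dimension $D_j/t+k-j$. Use an $\fqt$-basis of it as the columns of a generator matrix. The expansion of this code has associated system $U_t$. Pass to an $\fq$-basis of $U_t$ extending a basis of $U$, and delete the $tr_t-n$ added columns. Finally, $t=1$ gives the value $n-k+j$ in (i).
\end{proof}

\begin{remark}
By (i), the largest weight of a minimal codeword is found by one rank computation for each divisor of $m$. In the Hamming metric the corresponding problem is NP-hard, since the minimal codewords of the binary cycle code of a graph are its cycles.
\end{remark}

\section{Arbitrary base fields}\label{sec:fields}

Let $K/F$ be a finite field extension, and let $U$ be an $N$-dimensional $F$-subspace spanning $V=K^k$. Flats, weights and the numbers $a_s$ are defined as before. Put
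\[
 \mu_s(U)=\min_{F\subseteq E\subseteq K}\bigl(\dim_F\langle U\rangle_E-s[E:F]\bigr),
\]
where $E$ ranges over the intermediate fields. Lemma~\ref{lem:easy} holds with the same proof. Over an infinite field, general position replaces the degree count of Section~\ref{sec:main}.

\begin{theorem}\label{thm:fields}
Suppose that $K/F$ is simple, as it is whenever $K/F$ is separable. Then $a_s=N-\mu_s(U)$ for $0\le s\le k$, and one chain of flats attains all these minima.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $F$ is infinite. Let $1\le s\le k$. For $u=(u_1,\ldots,u_s)\in U^s$, let $S(u)$ be the $K$-span of the $u_i$, and consider the $F$-linear map
\[
 \psi_u:K^s\longrightarrow V/U,\qquad\lambda\longmapsto\sum_i\lambda_iu_i+U.
\]
Let $O_s(U)$ be the set of $K$-independent tuples for which $\psi_u$ has maximum rank among all tuples in $U^s$. It is a nonempty Zariski-open subset of $U^s$, and $w_U(S(u))=\dim_F\ker\psi_u=a_s$ on it. The required chain comes from a $k$-tuple all of whose initial segments lie in these open sets.

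It remains to prove $N-a_s\ge\mu_s(U)$. We use induction on $[K:F]$. If $a_s=s$, which includes the case $K=F$, take $E=F$. Otherwise let $u\in O_s(U)$, and choose $\lambda\in\ker\psi_u$ with some $\lambda_i\notin F$. By an observation going back to Flanders~\cite{Fla}, $\psi_v(\lambda)\in\im\psi_u$ for every $v\in U^s$. Indeed, if this failed, then $\psi_{u+zv}=\psi_u+z\psi_v$ would have larger rank than $\psi_u$ for all but finitely many $z\in F$. Taking $v$ supported in position $i$ gives $\lambda_iU\subseteq U+S(u)$. So $U+S(u)$ is a vector space over $F(\lambda_i)\ne F$.

A finite simple extension has finitely many intermediate fields. Hence there is one, $E\ne F$, such that $U+S(u)$ is $E$-linear for all $u$ in a Zariski-dense subset $D$ of $O_s(U)$. Put $W=\langle U\rangle_E$, and form $O_s(W)$ over the base field $E$. Since $F$ is infinite and $U$ contains an $E$-basis of $W$, a nonzero polynomial on the $E$-space $W^s$ does not vanish identically on $U^s$. Thus $O_s(W)$ contains a nonempty open subset of $U^s$, and so contains some $u\in D$. For $S=S(u)$ we have $U+S=W+S$. The induction hypothesis for $K/E$ now gives
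\[
 N-a_s=[E:F]\dim_E\frac{W+S}{S}
 =\min_{E\subseteq E'\subseteq K}\bigl(\dim_F\langle U\rangle_{E'}-s[E':F]\bigr)\ge\mu_s(U).\qedhere
\]
\end{proof}

The assumption on $K/F$ cannot be omitted, even for $s=1$.

\begin{example}
Let $K=\F_2(x,y,z)$ and $F=\F_2(x^2,y^2,z^2)$, so that $[K:F]=8$ and all squares lie in $F$. Fix a nonzero $F$-linear map $\theta:K\to F$. The bilinear form $\theta(vv')$ is nondegenerate. Define
\[
 f(v)=\theta(xv)+\theta(v)x+\theta(zv)y+\theta(yv)z,
 \qquad U=\{(v,f(v)):v\in K\}.
\]
Then $\theta(vf(v))=0$ for every $v$, and $\im f=\langle1,x,y,z\rangle_F$. In particular, $U$ spans $K^2$.

A point of $L_U$ has the form $\langle(1,\lambda)\rangle_K$, where $f(u)=\lambda u$ for some $u\ne0$. From $0=\theta(\lambda u^2)=u^2\theta(\lambda)$ we get $\theta(\lambda)=0$. Therefore the form
\[
 (v,v')\longmapsto\theta\bigl((f(v)-\lambda v)v'\bigr)
\]
is alternating, and its radical $\ker(f-\lambda)$ has even dimension. This dimension is the weight of the point, so $a_1\ge2$.

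Suppose that $a_1=N-\mu_1(U)$. Then some intermediate field $E$, of degree $t\ge a_1$, satisfies $\dim_F\langle U\rangle_E=8+t-a_1$. Both this dimension and $8$ are multiples of $t$, so $t=a_1$ and $U$ is $E$-linear. Hence $\im f$ is an $E$-space. It contains $1$, and so contains $E$. Take $e=e_0+e_1x+e_2y+e_3z\in E\setminus F$, with $e_i\in F$. If $e_1\ne0$, then $ey\notin\im f$. Otherwise $e_2\ne0$ or $e_3\ne0$, and then $ex\notin\im f$. This is a contradiction.
\end{example}

\end{document}
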